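\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Trans}
\DeclareMathOperator{\St}{St}
\newenvironment{enonce}[1]{\medskip\noindent{\bfseries #1.}\ \slshape}{\par\medskip}

\begin{document}

\title{A short proof of M{\oe}glin's classification of discrete series for $p$-adic classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short deduction, from Arthur's character identities, of the classification of the discrete series and the cuspidal representations of the $p$-adic symplectic and odd orthogonal groups. It includes the reducibility points that were assumed in \cite{M02} and \cite{MT}. The original deduction is M{\oe}glin's \cite{M}.

Let $F$ be a finite extension of $\mathbb Q_p$, and let $G=G(n)$ be $Sp(2n,F)$ or one of the two forms of $SO(2n+1,F)$. Put $e=-1$ for the non-split form and $e=1$ otherwise. Write $\nu=|\det|$.

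A \emph{block} is an irreducible representation $b=\rho\otimes S_a$ of $W_F\times SL(2,\mathbb C)$ that is bounded on $W_F$; here $S_a$ has dimension $a\geq1$. We identify $\rho$ with a unitary cuspidal representation of a linear group, and write $\St(b)$ for the generalized Steinberg representation attached to $b$. The block is \emph{good} if it has the type of the dual group, that is, orthogonal for $Sp(2n)$ and symplectic for $SO(2n+1)$. A \emph{parameter} $\psi$ of $G$ is a sum of good blocks with trivial determinant, of dimension $2n+1$ for $Sp(2n)$ and $2n$ for $SO(2n+1)$. It is \emph{discrete} if it is multiplicity free.

A \emph{sign function} $\epsilon$ on $\psi$ gives a sign to each isomorphism class of blocks of $\psi$, and is extended multiplicatively to subrepresentations. For $\psi$ discrete, those with $\epsilon(\psi)=1$ are the characters of the centralizer of $\psi$ that are trivial on the centre of the dual group. We agree that $\rho\otimes S_0=0$ \emph{occurs in every parameter, with the sign $+1$}. Arthur's identities, recalled in \ref{arthur}, attach to $\psi$ a finite set $\Pi(\psi)$ of tempered representations, and to each $\pi\in\Pi(\psi)$ a sign function $\epsilon_\pi$. We prove the following.

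\begin{enonce}{Theorem}
(1) The sets $\Pi(\psi)$, for $\psi$ discrete, partition the discrete series of $G$. The map $\pi\mapsto\epsilon_\pi$ is a bijection from $\Pi(\psi)$ onto the sign functions with $\epsilon(\psi)=e$.

Let $\pi=\pi(\psi,\epsilon)$ be the discrete series attached to $(\psi,\epsilon)$.

(2) For any block $b$, the representation $\St(b)\rtimes\pi$ is reducible if and only if $b$ is good and does not occur in $\psi$. So the Jordan blocks of $\pi$ in the sense of \cite{M02} are the blocks of $\psi$.

(3) Let $\rho\otimes S_a$ be a block of $\psi$. Suppose that $\rho\otimes S_{a_-}$ occurs in $\psi$ for some $a_-\equiv a\bmod 2$ with $0\leq a_-<a$, and take $a_-$ maximal. Then $\epsilon(\rho\otimes S_a)=\epsilon(\rho\otimes S_{a_-})$ if and only if, for some $\pi'$,
$$\pi\hookrightarrow\rho\nu^{(a-1)/2}\times\rho\nu^{(a-3)/2}\times\cdots\times\rho\nu^{(a_-+1)/2}\rtimes\pi'.$$

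(4) $\pi$ is cuspidal if and only if, for every block $\rho\otimes S_a$ of $\psi$ with $a\geq2$, the representation $\rho\otimes S_{a-2}$ occurs in $\psi$ with the opposite sign.

(5) Suppose $\pi$ cuspidal. Let $\rho$ be unitary cuspidal and $x\geq0$. Then $\rho\nu^x\rtimes\pi$ is reducible if and only if $\rho$ is self-dual and $x=(a_{\rho,\psi}+1)/2$. Here $a_{\rho,\psi}$ is the largest $a\geq1$ such that $\rho\otimes S_a$ occurs in $\psi$. If there is no such $a$, it is $0$ when $\rho\otimes S_2$ is good and $-1$ when $\rho$ is good.
\end{enonce}

The proof rests on one formula. The part of a packet on which a list of blocks carries prescribed signs is an explicit combination of endoscopic transfers, and we allow the list to contain repetitions and zeros. Taking a Jacquet module then replaces one entry $\rho\otimes S_a$ by $\rho\otimes S_{a-2}$ and keeps the signs (\ref{lowering}). The result is zero if the new signs are contradictory. When they are not, a comparison on the elliptic elements shows that it is non-zero, and the same comparison determines the Jordan blocks (\ref{jordan}). The reducibility points come last, from Casselman's criterion.

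Most of the ingredients are known.
\begin{itemize}
\item The compatibility of Jacquet modules with transfer is due to Hiraga \cite{H} and, in the twisted case, to M{\oe}glin and Waldspurger \cite{MW06}. We prove the case we need. The restriction to elliptic elements of the linear factor comes from \cite[4.5]{M}.
\item The closest earlier arguments combine that compatibility with the character identities to compute Jacquet modules. They are in Xu \cite{X}, M{\oe}glin--Renard \cite[3.4]{MR} and \cite[Appendix C]{AGIKMS}.
\item The count in \ref{packets} follows \cite[4.4]{M}, with orthogonality used as in \cite[6.5]{A13} and \cite[3.3]{MR}.
\item Detecting a reducibility point by a discrete series is done in \cite[\S2]{M} and \cite[3.1]{M14}.
\end{itemize}
The contribution here is the arrangement, which makes the other tools of those proofs unnecessary. Unlike \cite{M}, we use neither the M{\oe}glin--Tadi\'c classification, nor the inequality of \cite{M03}, nor Silberger's uniqueness theorem, nor a globalization. Unlike \cite{X}, we use no normalized intertwining operators, no $L$-functions and no comparison of $R$-groups. Unlike \cite{X} and \cite{AGIKMS}, we do not start from the Langlands correspondence for tempered representations. The linear groups aside, no bijectivity, disjointness or multiplicity one statement is assumed.

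The endoscopic input is stated in \ref{arthur} and \ref{elliptic}. For split $SO(2n+1)$ it is the input of \cite[1.2, 4.1--4.3]{M}, together with the elliptic orthogonality relations. For the other two families \cite{M} uses only stable transfer and obtains only part of the theorem. We use the same input for all three, since it is now available \cite{A13,I}. The results on which \cite{A13} was conditional are supplied by \cite{MW16} and the preprints \cite{AGIKMS,HD}. The inductive argument of \cite{AGIKMS} itself involves Jacquet modules, so this note, like \cite{M}, should be read as a deduction of the theorem from the identities.

\section{Jacquet modules of the packets}

\subsection{Notation}\label{notation}

For a block $b=\rho\otimes S_a$ put $\sigma_b=\rho\nu^{(a-1)/2}$. If $a\geq2$, put $b^-=\rho\otimes S_{a-2}$. Induction and Jacquet modules are normalized.

Besides $G$ we need the quasi-split even special orthogonal groups and the twisted space $\widetilde{GL}(N)=GL(N,F)\theta$. Here $\theta(g)=J\,{}^tg^{-1}J^{-1}$, with $J$ antidiagonal with alternating signs. A virtual character is a complex linear combination of irreducible characters, twisted ones in the case of $\widetilde{GL}(N)$. We write $V(\gamma)$ for its value at $\gamma$ multiplied by the square root of the absolute value of the Weyl discriminant.

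For $\gamma$ in a classical group, let $P_\gamma$ be its characteristic polynomial. For $\gamma=g\theta$, let $P_\gamma$ be that of $g\theta(g)$. In odd degree we remove the factor $X-1$. We only evaluate characters on the dense set where $P_\gamma$ is separable. A virtual character of a classical group is called \emph{stable} if $V(\gamma)$ depends only on $P_\gamma$. For $SO(2m)$ this includes invariance under $O(2m)$.

Fix $d\geq1$. In a classical group $H$, the stabilizer of a totally isotropic subspace of dimension $d$ has a Levi factor $GL(d,F)\times H'$, whose elements we write $(m,\gamma')$. In $\widetilde{GL}(N)$ we use the standard parabolic subgroup of type $(d,N-2d,d)$, and write $(m,\gamma')=\mathrm{diag}(m,g',1)\theta$ for $\gamma'=g'\theta$. In both cases
$$P_{(m,\gamma')}=Q_m\,Q_{m^{-1}}\,P_{\gamma'},$$
where $Q_m$ is the characteristic polynomial of $m$.

The Jacquet module of $V$ takes at $(m,\gamma')$ a value of the form $\sum_\tau\tau(m)(\Jac_\tau V)(\gamma')$, where $\tau$ runs over the irreducible representations of $GL(d,F)$. This defines the virtual characters $\Jac_\tau V$. Casselman's theorem (\cite[5.2]{C}; in the twisted case \cite[4.2]{MW06}) says that, for $t\in F^\times$ sufficiently small,
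$$V(tm,\gamma')=\sum_\tau\tau(tm)\,(\Jac_\tau V)(\gamma').\eqno(1)$$
If the parabolic subgroup does not exist, $\Jac_\tau=0$. Split $SO(2d)$ has two orbits of such subspaces; we then add the two contributions, both in $\Jac_\tau$ and on the left of (1). There is no non-split $G(0)$, and we take its virtual characters to be zero.

We use (1) through the following remark.

\begin{enonce}{Remark}
Suppose that a finite sum $\sum_\tau a_\tau\,\tau(tm)$ vanishes for every elliptic regular $m$ and all sufficiently small $t$. Then $a_\sigma=0$ for every cuspidal $\sigma$.
\end{enonce}

Distinct characters of $F^\times$ are linearly independent near $0$. So the part of the sum with the central character of $\sigma$ vanishes on the elliptic set. Integrate it, modulo the centre, against a matrix coefficient of $\sigma^\vee$ that is non-zero at $1$. The non-elliptic orbital integrals of this function vanish, so the result is $0$. By Schur orthogonality the result is also a non-zero multiple of $a_\sigma$.

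\medskip
From now on $\sigma$ denotes an irreducible cuspidal representation of $GL(d,F)$, not necessarily unitary. By (1) and the remark, $\Jac_\sigma$ preserves stability.

\subsection{Review of the character identities}\label{arthur}

To a sum $\phi$ of good blocks we attach a quasi-split group $H_\phi$ and a character $\chi_\phi$ of $F^\times$ with $\chi_\phi^2=1$:
\begin{itemize}
\item if $\phi$ is symplectic, $H_\phi=SO(\dim\phi+1)$ and $\chi_\phi=1$;
\item if $\phi$ is orthogonal of even dimension, $H_\phi=SO(\dim\phi)$ with discriminant $\det\phi$, and $\chi_\phi=1$;
\item if $\phi$ is orthogonal of odd dimension, $H_\phi=Sp(\dim\phi-1)$ and $\chi_\phi=\det\phi$.
\end{itemize}
If $\psi_1\oplus\psi_2$ is a parameter of $G$, then $H_1\times H_2=H_{\psi_1}\times H_{\psi_2}$ is an endoscopic group of $G$. It is defined by the element acting as $1$ on $\psi_1$ and $-1$ on $\psi_2$, taken up to sign for $Sp(2n)$. We put $\chi_i=\chi_{\psi_i}$. If $\chi_\phi=1$, then $H_1=H_\phi$ is an endoscopic group of $\widetilde{GL}(\dim\phi)$. In this twisted case $\chi_1=1$, and everything with index $2$ is to be omitted.

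In both cases the transfer of a stable virtual character $W$ is the virtual character
$$(\Tr W)(\gamma)=\sum_h\Delta(h,\gamma)\,W(h).\eqno(1)$$
The sum runs over the stable classes $h=(h_1,h_2)$ that \emph{match} $\gamma$, meaning $P_{h_1}P_{h_2}=P_\gamma$. The transfer factor is Whittaker-normalized and taken without $\Delta_{IV}$. For non-split $G$ it is normalized through the pure inner twist and multiplied by $e$.

The only property of $\Delta$ that we use is descent to Levi subgroups (\cite[I.3]{MW16}, \cite[1.1]{KMSW}, \cite[Appendix C]{X}). If $h$ is obtained from $h'$ by replacing $h'_i$ with $(m,h'_i)$, then
$$\Delta\bigl(h,(m,\gamma')\bigr)=\chi_i(\det m)\,\Delta(h',\gamma').\eqno(2)$$

We admit the two statements below. They are \cite[Theorem 2.2.1]{A13}, announced in \cite[Theorem 30.1]{A05}. For the non-split form see \cite{I}.

\medskip
\noindent{\bfseries (A)} Suppose $\chi_\phi=1$. Let $\pi_\phi$ be the irreducible product of the $\St(b)$ over the blocks of $\phi$, and $\tilde\pi_\phi$ its Whittaker-normalized twisted character. Twisted transfer is injective on the stable virtual characters of $H_\phi$. One of them, $\Theta_\phi$, has transfer $\tilde\pi_\phi$. It is non-zero and its coefficients are non-negative.

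\medskip
In general we put $\Theta_\phi=\Theta_{\phi\otimes\chi_\phi}$ and $T(\psi_1,\psi_2)=\Tr(\Theta_{\psi_1}\otimes\Theta_{\psi_2})$.

\medskip
\noindent{\bfseries (B)} For each parameter $\psi$ of $G$ there are a finite set $\Pi(\psi)$ of irreducible tempered representations, numbers $c_\pi>0$, and sign functions $\epsilon_\pi$ with $\epsilon_\pi(\psi)=e$, such that for every decomposition $\psi=\psi_1\oplus\psi_2$
$$T(\psi_1,\psi_2)=\sum_{\pi\in\Pi(\psi)}c_\pi\,\epsilon_\pi(\psi_2)\,\pi.\eqno(3)$$
These identities are compatible with induction: for every good block $b$,
$$T(\psi_1\oplus b\oplus b,\psi_2)=\St(b)\rtimes T(\psi_1,\psi_2).\eqno(4)$$

Arthur also shows that $c_\pi=1$, but we do not need this. Note that (3) gives $T(\psi_2,\psi_1)=e\,T(\psi_1,\psi_2)$.

\subsection{Jacquet modules and transfer}\label{leibniz}

\begin{enonce}{Lemma}
For stable virtual characters $W_i$ of $H_i$,
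$$\Jac_\sigma\Tr(W_1\otimes W_2)=\Tr(\Jac_{\sigma\chi_1}W_1\otimes W_2)+\Tr(W_1\otimes\Jac_{\sigma\chi_2}W_2).$$
In the twisted case, $\Jac_\sigma\Tr W_1=\Tr\Jac_\sigma W_1$.
\end{enonce}

If the target of the transfer has no Levi subgroup of the required type, both sides are zero by our conventions. Otherwise fix $\gamma'$ and an elliptic regular $m$. Put $\gamma=(tm,\gamma')$ with $t$ small, and let $h$ match $\gamma$.

The polynomial $Q=Q_{tm}$ is irreducible and $P_\gamma$ is separable, so $Q$ divides exactly one $P_{h_i}$. Since $Q$ is prime to $Q_{(tm)^{-1}}$, the kernel of $Q(h_i)$ is totally isotropic of dimension $d$. Hence $h_i$ is conjugate to an element $(tm,h'_i)$. This kernel is canonical, so giving the stable class of $h_i$ is the same as giving that of $h'_i$, together with the orbit of the kernel when there are two orbits.

The sum \ref{arthur}(1) therefore splits into a sum over $i$ and over the classes $h'$ that match $\gamma'$. Write $j$ for the other index. Apply \ref{arthur}(2), and apply \ref{notation}(1) on both sides:
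$$\sum_\tau\tau(tm)\bigl(\Jac_\tau\Tr(W_1\otimes W_2)\bigr)(\gamma')
=\sum_{i,\,h',\,\tau}(\tau\chi_i)(tm)\,\Delta(h',\gamma')\,(\Jac_\tau W_i)(h'_i)\,W_j(h'_j).$$
By the remark in \ref{notation}, the coefficients of $\sigma(tm)$ on the two sides are equal. This is the lemma.

\subsection{Jacquet modules of the stable characters}\label{stable}

\begin{enonce}{Lemma}
Let $\phi$ be a multiplicity free sum of good blocks. If $\sigma=\sigma_b$ for a block $b=\rho\otimes S_a$ of $\phi$ with $a\geq2$, then $\Jac_{\sigma\chi_\phi}\Theta_\phi=\Theta_{\phi^-}$, where $\phi^-$ is $\phi$ with $b$ replaced by $b^-$. Otherwise $\Jac_{\sigma\chi_\phi}\Theta_\phi=0$.
\end{enonce}

In the first case $\det\phi^-=\det\phi$, so $GL(d,F)\times H_{\phi^-}$ is a Levi subgroup of $H_\phi$. After twisting we may assume $\chi_\phi=1$.

Only the $\theta$-invariant constituents of the Jacquet module of $\pi_\phi$ contribute to its twisted character. Those that contribute to $\Jac_\sigma\tilde\pi_\phi$ have the form $\sigma\otimes\pi'\otimes\sigma^\vee$. The representation $\St(b)$ corresponds to the segment from $\sigma_b$ down to $\sigma_b^\vee$. By the geometric lemma and \cite[9.5]{Z}, such a constituent arises by removing $\sigma$ from the top of one segment and $\sigma^\vee$ from the bottom of one segment.

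The blocks are distinct and self-dual, so both removals take place in the same block $b$. This requires $\sigma=\sigma_b$ and $a\geq2$. There is then exactly one such constituent, with $\pi'=\pi_{\phi^-}$, and the action of $\theta$ on it is determined up to sign. Thus $\Jac_\sigma\tilde\pi_\phi$ is $\pm\tilde\pi_{\phi^-}$ in the first case and $0$ otherwise.

By \ref{leibniz} and the injectivity in (A), $\Jac_\sigma\Theta_\phi$ is $\pm\Theta_{\phi^-}$ or $0$ accordingly. The sign is $+$, because $\Jac_\sigma\Theta_\phi$ and $\Theta_{\phi^-}$ both have non-negative coefficients.

\subsection{Lowering a block}\label{lowering}

Let $b_1,\dots,b_k$ be a list whose entries are good blocks or $0$, with repetitions allowed, and whose sum is a parameter $\psi$ of $G$. For signs $\zeta=(\zeta_1,\dots,\zeta_k)$ put
$$[b_1,\dots,b_k;\zeta]=\sum c_\pi\,\pi,$$
where the sum runs over the $\pi\in\Pi(\psi)$ such that $\epsilon_\pi(b_i)=\zeta_i$ for all $i$. The indicator function of this condition is $\prod_i\frac12(1+\zeta_i\epsilon_\pi(b_i))$. Expanding the product and using \ref{arthur}(3) gives
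$$[b_1,\dots,b_k;\zeta]=2^{-k}\sum_{I\subset\{1,\dots,k\}}\Bigl(\prod_{i\in I}\zeta_i\Bigr)\,T\Bigl(\bigoplus_{i\notin I}b_i,\ \bigoplus_{i\in I}b_i\Bigr).\eqno(1)$$

\begin{enonce}{Proposition}
Suppose the $b_i$ are distinct and non-zero. If $\sigma=\sigma_{b_i}$ for some $b_i=\rho\otimes S_a$ with $a\geq2$, then
$$\Jac_\sigma[b_1,\dots,b_i,\dots,b_k;\zeta]=[b_1,\dots,b_i^-,\dots,b_k;\zeta].$$
Otherwise the left side is zero.
\end{enonce}

Apply \ref{leibniz} and \ref{stable} to each term of (1). The block $b_i$ lies in exactly one of the two arguments of $T$, and it is replaced there by $b_i^-$. The result is (1) for the new list. If there is no such $b_i$, every term gives zero.

\section{Langlands classification of the discrete series}

\subsection{Elliptic characters}\label{elliptic}

By Harish-Chandra, an irreducible tempered representation is a summand of a representation induced from a discrete series of a Levi subgroup, and this inducing datum is unique up to conjugacy \cite[III.4.1]{W}.

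Let $\mathcal E(G)$ be the span of the elliptic virtual characters of \cite{A93}. These are the discrete series and certain sums $\sum_\xi\mathrm{tr}\,\xi(r)\,\pi_\xi$. In such a sum the $\pi_\xi$ are the constituents of a representation induced from a discrete series of a proper Levi subgroup. They are indexed by the irreducible representations $\xi$ of its $R$-group, possibly projective, and $r\neq1$. We use three facts.
\begin{itemize}
\item[(i)] Integration over the elliptic set defines a positive definite scalar product on $\mathcal E(G)$, for which the discrete series are orthonormal. Properly induced characters vanish on that set.
\item[(ii)] An element of $\mathcal E(G)$ with non-negative coefficients involves only discrete series. This is because $\sum_\xi\dim\xi\cdot\mathrm{tr}\,\xi(r)=0$.
\item[(iii)] If $\pi$ is a discrete series and $\St(b)\rtimes\pi$ is reducible, then it is a sum $\tau_1\oplus\tau_2$ of two inequivalent irreducible representations, and $\tau_1-\tau_2$ is elliptic.
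\end{itemize}
The last endoscopic input is the following.

\medskip
\noindent{\bfseries (C)} The $T(\psi_1,\psi_2)$ with $\psi_1$ and $\psi_2$ each multiplicity free span $\mathcal E(G)$. Those attached to different unordered pairs are orthogonal. They are non-zero, except when $e=-1$ and $\psi_1=\psi_2$.

\medskip
This combines two results. The first is the orthogonal decomposition of the elliptic characters according to endoscopic data (\cite{A96}, \cite[I.4]{MW16}). The second is that the $\Theta_\phi$ with $\phi$ multiplicity free form an orthogonal basis of the stable elliptic characters of each endoscopic factor (\cite[2.2, 6.5]{A13}). That they span is the hypothesis made in \cite[4.3]{M}.

\subsection{Packets of discrete series}\label{packets}

\begin{enonce}{Theorem}
Each discrete series lies in exactly one packet $\Pi(\psi)$, and that $\psi$ is discrete. If $\psi\neq0$ is discrete with $\ell$ blocks, then $\Pi(\psi)$ consists of $2^{\ell-1}$ discrete series, and $\pi\mapsto\epsilon_\pi$ is a bijection onto the sign functions with $\epsilon(\psi)=e$.
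\end{enonce}

The case $\psi=0$ is trivial. For $\psi$ discrete, $T(\psi,0)=\sum c_\pi\pi$ lies in $\mathcal E(G)$. So $\Pi(\psi)$ consists of discrete series, by \ref{elliptic}(ii). Two different discrete parameters have disjoint packets, since $T(\psi,0)$ and $T(\psi',0)$ are orthogonal and have positive coefficients.

Any parameter can be written $\psi=\psi_0\oplus2b_1\oplus\cdots\oplus2b_r$ with $\psi_0$ discrete. By \ref{arthur}(4), each member of $\Pi(\psi)$ is a constituent of
$$\St(b_1)\times\cdots\times\St(b_r)\rtimes\pi_0\quad\text{for some }\pi_0\in\Pi(\psi_0).\eqno(1)$$
So $\Pi(\psi)$ contains no discrete series if $r>0$.

Let $\pi$ be a discrete series. By (C) it is a linear combination of the $T(\psi_1,\psi_2)$, so it lies in some $\Pi(\psi)$. By what precedes, $\psi$ is discrete and unique. The terms with $\psi_1\oplus\psi_2\neq\psi$ involve no member of $\Pi(\psi)$ and the other terms involve only such members, so the former may be dropped.

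Thus the $T(\psi_1,\psi_2)$ attached to the $2^{\ell-1}$ unordered decompositions of $\psi$ span the same space as $\Pi(\psi)$. They are linearly independent by (C). Hence $|\Pi(\psi)|=2^{\ell-1}$, and the square matrix $(c_\pi\epsilon_\pi(\psi_2))$ is invertible. In particular the $\epsilon_\pi$ are distinct. There are exactly $2^{\ell-1}$ sign functions with $\epsilon(\psi)=e$, so all of them occur.

\subsection{Jordan blocks}\label{jordan}

\begin{enonce}{Theorem}
Let $\pi=\pi(\psi,\epsilon)$ and let $b$ be a block. Then $\St(b)\rtimes\pi$ is reducible if and only if $b$ is good and does not occur in $\psi$. In that case both extensions of $\epsilon$ to $\psi\oplus2b$ are sign functions of members of $\Pi(\psi\oplus2b)$.
\end{enonce}

Suppose $b$ is good and does not occur in $\psi$. Let $V_\pm$ be the sum of the $c_\tau\tau$ over the $\tau\in\Pi(\psi\oplus2b)$ such that $\epsilon_\tau$ extends $\epsilon$ and $\epsilon_\tau(b)=\pm1$. Let $\ell$ be the number of blocks of $\psi$. Expanding as in \ref{lowering}, and using \ref{arthur}(4) in the first line, we get
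\begin{align*}
V_++V_-&=2^{-\ell}\sum_{\psi=\psi_1\oplus\psi_2}\epsilon(\psi_2)\,T(\psi_1\oplus2b,\psi_2)=c_\pi\,\St(b)\rtimes\pi,\\
V_+-V_-&=2^{-\ell}\sum_{\psi=\psi_1\oplus\psi_2}\epsilon(\psi_2)\,T(\psi_1\oplus b,\psi_2\oplus b).
\end{align*}
In the second sum, exchanging $\psi_1$ and $\psi_2$ multiplies both $\epsilon(\psi_2)$ and $T$ by $e$, so it leaves the term unchanged. By (C), this sum is therefore a non-zero elliptic character. The exception in (C) does not arise, since $\psi\neq0$ when $e=-1$.

So $V_++V_-$ vanishes on the elliptic set and $V_+-V_-$ does not. Hence neither $V_+$ nor $V_-$ is zero. They have no common constituent, so $\St(b)\rtimes\pi$ is reducible. The last assertion is proved as well.

Conversely, suppose $\St(b)\rtimes\pi=\tau_1\oplus\tau_2$. By \ref{elliptic}(iii) and (C), $\tau_1$ lies in $\Pi(\psi_1\oplus\psi_2)$ for some multiplicity free $\psi_1,\psi_2$. Write
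$$\psi_1\oplus\psi_2=\psi_0\oplus2b_1\oplus\cdots\oplus2b_r,$$
where the $b_i$ are the blocks common to $\psi_1$ and $\psi_2$. They are good and do not occur in $\psi_0$. Compare $\tau_1\subset\St(b)\rtimes\pi$ with \ref{packets}(1). The uniqueness of the inducing datum gives $r=1$, $b=b_1$ and $\pi\in\Pi(\psi_0)$. Hence $\psi_0=\psi$, and $b$ is good and does not occur in $\psi$.

\section{Cuspidal representations and reducibility points}

\subsection{Signs and Jacquet modules}\label{signs}

\begin{enonce}{Theorem}
Let $\pi=\pi(\psi,\epsilon)$. Then $\Jac_\sigma\pi=0$ unless $\sigma=\sigma_b$ for a block $b=\rho\otimes S_a$ of $\psi$ with $a\geq2$. Let $b$ be such a block.

(i) If $b^-$ does not occur in $\psi$, then $\Jac_{\sigma_b}\pi$ is a positive multiple of the discrete series obtained by replacing $b$ with $b^-$ and keeping its sign.

(ii) If $b^-$ occurs in $\psi$, then $\Jac_{\sigma_b}\pi\neq0$ if and only if $\epsilon(b)=\epsilon(b^-)$.
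\end{enonce}

Let $b_1,\dots,b_\ell$ be the blocks of $\psi$. By \ref{packets}, $c_\pi\pi=[b_1,\dots,b_\ell;\epsilon]$, so Proposition \ref{lowering} applies and gives the first assertion. In case (i) the new list is a discrete parameter, and we conclude by \ref{packets}.

In case (ii), suppose first that $\epsilon(b)\neq\epsilon(b^-)$. The new list then prescribes either two different signs for $b^-$, or the sign $-1$ for $0$. So its bracket is an empty sum.

Suppose now that $\epsilon(b)=\epsilon(b^-)$. Removing $b$ and $b^-$ from $\psi$ leaves a discrete parameter $\psi'$ with $\epsilon(\psi')=e$. The new list has sum $\psi'\oplus2b^-$. Its bracket is non-zero by \ref{packets} if $b^-=0$, and by the last assertion of \ref{jordan} otherwise.

\begin{enonce}{Corollary}
Statement (3) of the introduction holds.
\end{enonce}

Apply $\Jac_{\rho\nu^x}$ to $\pi$ for $x=(a-1)/2,(a-3)/2,\dots,(a_-+1)/2$ in turn. Every step but the last falls under (i) and the last falls under (ii). So the result is non-zero exactly when $\epsilon(\rho\otimes S_a)=\epsilon(\rho\otimes S_{a_-})$.

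The $\rho\nu^x$ are cuspidal, so the corresponding part of the Jacquet module is a direct summand. By Frobenius reciprocity, it is non-zero exactly when the stated embedding exists.

\subsection{The parameters of the cuspidal representations}\label{cuspidal}

\begin{enonce}{Theorem}
The cuspidal representations of $G$ are the $\pi(\psi,\epsilon)$ such that, for every block $b=\rho\otimes S_a$ of $\psi$ with $a\geq2$, the representation $b^-$ occurs in $\psi$ and $\epsilon(b^-)=-\epsilon(b)$.
\end{enonce}

A cuspidal representation is a discrete series. By transitivity of Jacquet modules, $\pi$ is cuspidal exactly when $\Jac_\sigma\pi=0$ for every $\sigma$. Now apply \ref{signs}.

\subsection{Reducibility points and cuspidal support}

\begin{enonce}{Theorem}
Let $\pi=\pi(\psi,\epsilon)$ be cuspidal, let $\rho$ be unitary cuspidal, and let $x\geq0$. Then $\rho\nu^x\rtimes\pi$ is reducible if and only if $\rho$ is self-dual and $x=(a_{\rho,\psi}+1)/2$.
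\end{enonce}

By \ref{cuspidal}, $\psi$ has no gaps. The stated condition therefore means that $2x+1$ is the least integer $a\geq1$ such that $\rho\otimes S_a$ is good and does not occur in $\psi$. For $x=0$ the theorem is the case $b=\rho$ of \ref{jordan}.

Let $x>0$ and $\sigma=\rho\nu^x$. The representation $\sigma\rtimes\pi$ has no cuspidal constituent. Its only non-zero proper standard Jacquet module has the two constituents $\sigma\otimes\pi$ and $\sigma^\vee\otimes\pi$.

If $\sigma\rtimes\pi$ is reducible, one of its constituents $\pi'$ thus has Jacquet module exactly $\sigma\otimes\pi$. By Casselman's criterion $\pi'$ is a discrete series, say with parameter $\psi'$. By \ref{lowering}, $\sigma=\sigma_b$ for a block $b$ of $\psi'$, and $\pi$ lies in the packet of the parameter obtained by replacing $b$ with $b^-$. By \ref{packets} that parameter is $\psi$. So $b=\rho\otimes S_{2x+1}$ is good and does not occur in $\psi$, while $b^-$ does occur. As $\psi$ has no gaps, this is the stated condition.

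Conversely, suppose the condition holds, and put $b=\rho\otimes S_{2x+1}$. Replace $b^-$ with $b$ in $\psi$, keeping its sign, and let $\pi'$ be the corresponding discrete series. By \ref{lowering}, $\Jac_\sigma\pi'$ is a positive multiple of $\pi$ and $\Jac_{\sigma^\vee}\pi'=0$. The first fact makes $\pi'$ a constituent of $\sigma\rtimes\pi$. The second shows that it is not the whole representation.

\begin{enonce}{Corollary}
Every representation of a linear group in the cuspidal support of a discrete series of $G$ has the form $\rho\nu^x$, with $\rho$ self-dual and $x\in\frac12\mathbb Z$.
\end{enonce}

We prove this for every member $\pi$ of every packet $\Pi(\psi)$, by induction on $n$. If $\psi$ is not discrete, use \ref{packets}(1). If $\psi$ is discrete and $\pi$ is not cuspidal, then $\Jac_{\sigma_b}\pi\neq0$ for some block $b$ of $\psi$. By \ref{lowering}, its constituents lie in a packet of smaller rank, and the induction hypothesis applies.

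\end{document}
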